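\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\MM{{\mathbb M}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\card{{\rm card}\,}

\begin{document}
\title[Absolutely bounded matrices]{On Halmos' problem about\\ absolutely bounded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator on a separable Hilbert space $H$ is called absolutely bounded if, in some orthonormal basis, the absolute values of its matrix entries again form a bounded matrix. In 1978 Halmos asked which operators have this property. We show that there are compact operators which do not have it, even if Riesz bases are allowed, and we find the exact threshold: an operator ideal consists of absolutely bounded operators if and only if it lies in the weak Hilbert--Schmidt class. We characterize the absolutely bounded operators as those unitarily equivalent to regular operators on $L^2$-spaces, and prove that they form a dense but meagre subset of $B(H)$. Moreover, every operator has a matrix which is a norm limit of absolutely bounded matrices.
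\end{abstract}

\maketitle

\section{Introduction: matrices and their absolute values}

Let $H$ be an infinite-dimensional separable complex Hilbert space. Each orthonormal basis $(u_n)_{n=1}^\infty$ of $H$ turns an operator $T\in B(H)$ into the matrix $A_T=(\langle Tu_n,u_j\rangle)_{j,n=1}^\infty$. The boundedness of $A_T$ on $\ell^2$ may depend on cancellation between its entries. If it does not, that is, if
$$
|A_T|:=(|\langle Tu_n,u_j\rangle|)_{j,n=1}^\infty
$$
is bounded on $\ell^2$ too, then the \emph{matrix} $A_T$ is called absolutely bounded. The \emph{operator} $T$ is called absolutely bounded if its matrix is absolutely bounded in at least one orthonormal basis. This paper studies to what extent cancellation can be removed by a change of basis. We first recall the three lines of research closest to this question.

\subsection{The problem of Halmos}

Motivated by the theory of integral operators, Halmos \cite{Halmos} asked which operators have an absolutely bounded matrix in every orthonormal basis, and which have one in some orthonormal basis; see also \cite{HS}. The first question was settled at once by Sourour \cite{So78} and Sunder \cite{Su78}: these are the Hilbert--Schmidt perturbations of scalars. The second was posed again in \cite{So78}, \cite{Su78}, \cite{Stout} and \cite{Su81}. Four decades later M\"uller and Tomilov \cite[Section 1.6]{MT} recorded it as open, and as a sign of how little is known about the dependence of $A_T$ on the basis.

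To our knowledge, not a single operator was known to fail to be absolutely bounded. Bad \emph{matrices} are of course classical. The usual example, quoted in \cite[Section 1.6]{MT}, has entries $(j-n)^{-1}$ off the diagonal and zeros on it. But it defines a skew-adjoint operator. By the Weyl--von Neumann theorem this operator is diagonal plus Hilbert--Schmidt in another basis, and so it is absolutely bounded. By \cite{Vo79}, the same applies to all normal operators.

\subsection{Sparse matrices}

Much evidence suggests that a good basis might always exist. Every operator has a block three-diagonal matrix with finite blocks, see \cite{Weiss} and \cite{PPW}. By \cite{MT}, which extends \cite{Stout}, for every $T$ and every positive sequence $(a_n)\notin\ell^1$ one can achieve $|\langle Tu_n,u_j\rangle|\le\sqrt{a_na_j}$ for all $n\ne j$. By \cite{MT2}, one can even make the number of non-zero off-diagonal entries in the $m\times m$ corner of $A_T$ grow as slowly as one wishes.

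Obstructions are known for the much narrower class of band-diagonal operators. This class is not dense in $B(H)$, its complement is dense, and it misses some operators belonging to all Schatten classes $S_p$, $p>2$; see \cite{FoWu} and \cite[Section 1.2]{MT}. However, it also misses many normal operators \cite{Shulman}, so the failure of band-diagonality says nothing about Halmos' problem.

\subsection{Approximation}

Once a basis is fixed, the absolutely bounded matrices form a Banach $*$-algebra, see e.g. \cite{Hladnik}. It is not dense in $B(\ell^2)$, see \cite{AV}. Its norm closure contains Manuilov's algebra \cite{Manuilov}, the closure of the bounded matrices with a bounded number of non-zero entries in each row and column. Recently Nishikawa \cite{Nishikawa} proved that $\prod_n \MM_n$, where $\MM_n$ denotes the complex $n\times n$ matrices, and all separable quasidiagonal $C^*$-algebras embed into Manuilov's algebra. Those results concern embeddings, while here we only allow a change of basis.

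\section{Preliminaries, results and strategy}

\subsection{Regular operators}

All our measures are $\sigma$-finite and have separable $L^2$-spaces. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $(e_x)_{x\in\NN}$ for the standard basis of $\ell^2$, and $s_1(T)\ge s_2(T)\ge\dots$ for the singular values of a compact operator $T$. The weak Hilbert--Schmidt class $S_{2,\infty}$ is defined by the condition $s_n(T)=O(n^{-1/2})$.

A bounded operator $M:L^2(\mu)\to L^2(\nu)$ is \emph{positivity preserving} if $Mf\ge0$ whenever $f\ge0$. An operator $T$ is \emph{regular} if it is a linear combination of such operators or, equivalently, if there is a positivity preserving $M$ with $|Tf|\le M|f|$ for all $f$. The infimum of $\|M\|$ over these $M$ is the regular norm $\|T\|_r$. We put $\|T\|_r=\infty$ if $T$ is not regular. The following properties are elementary, see \cite[Chapter IV]{Schaefer} for the general theory:
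\begin{equation}\label{reg}
\begin{gathered}
\|T\|\le\|T\|_r=\|T^*\|_r\le\|T\|_2,\qquad \|ST\|_r\le\|S\|_r\|T\|_r,\\
\Bigl\|\bigoplus\nolimits_k T_k\Bigr\|_r=\sup\nolimits_k\|T_k\|_r.
\end{gathered}
\end{equation}
For positivity preserving $T$ one has $\|T\|_r=\|T\|$. For counting measures, $\|T\|_r$ is the norm of the matrix of absolute values. In particular, if all blocks of a block three-diagonal matrix have regular norm at most $C$, then the matrix has regular norm at most $3C$.

For $T\in B(H)$ and $\kappa\ge1$ define
$$
\beta_\kappa(T):=\inf\bigl\{\|STS^{-1}\|_r:\ S:H\to\ell^2\text{ invertible},\ \|S\|\le\kappa,\ \|S^{-1}\|\le\kappa\bigr\},
$$
and let $\beta:=\beta_1$. Thus $T$ is absolutely bounded exactly when $\beta(T)<\infty$. It has an absolutely bounded matrix in some Riesz basis exactly when $\beta_\kappa(T)<\infty$ for some $\kappa$. The quantity $\beta_\kappa(T)$ is unitarily invariant, homogeneous in $T$ and non-increasing in $\kappa$. By \eqref{reg},
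\begin{equation}\label{hs}
\beta_\kappa(T+K)\le\beta_\kappa(T)+\kappa^2\|K\|_2.
\end{equation}

\subsection{Results}

Our main theorem shows that cancellation cannot always be removed, and determines exactly which decay of singular values guarantees that it can.

\begin{theorem}\label{main}
Let $(s_n)_{n=1}^\infty\subset(0,\infty)$ be non-increasing. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\sup_n\sqrt n\,s_n<\infty$;
\item[(ii)] every compact $T\in B(H)$ with $s_n(T)\le s_n$, $n\in\NN$, has an absolutely bounded matrix in some orthonormal basis;
\item[(iii)] every such $T$ has an absolutely bounded matrix in some Riesz basis.
\end{itemize}
\end{theorem}

One may take, for instance, $s_n=(2+\log n)/\sqrt n$. Recall also that proper two-sided ideals of $B(H)$ consist of compact operators, and that an ideal containing a compact $K$ contains every compact $T$ with $s_n(T)\le s_n(K)$, $n\in\NN$. This gives the next corollary.

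\begin{corollary}\label{ideal}
There is an operator in $\bigcap_{p>2}S_p$ whose matrix is absolutely bounded in no orthonormal basis, and in no Riesz basis. A two-sided ideal of $B(H)$ consists of absolutely bounded operators if and only if it is contained in $S_{2,\infty}$.
\end{corollary}

So, on the level of ideals, the answer to Halmos' second question is $S_{2,\infty}$, while by \cite{So78} and \cite{Su78} the answer to the first one is $S_2$.

The negative part of Theorem \ref{main} comes from a statement on finite matrices. Every contraction $A\in\MM_N$ satisfies $\|A\|_r\le\|A\|_2\le\sqrt N$. It turns out that the order of this trivial bound cannot be improved by adding infinitely many dimensions and applying a well-conditioned similarity.

\begin{theorem}\label{finite}
For every $\kappa\ge1$ there is $c_\kappa>0$ with the following property. For all sufficiently large $N$ there are a contraction $A\in\MM_N$ and $\e>0$ such that
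$$
\beta_\kappa(T)\ge c_\kappa\sqrt N
$$
for every operator $T$ on $\CC^N\oplus\ell^2$ with $\|T-A\oplus0\|\le\e$.
\end{theorem}

The obstruction found in Theorem \ref{finite} is in fact present in a typical operator, compact or not.

\begin{theorem}\label{meagre}
The absolutely bounded operators form a meagre subset of $B(H)$ in the norm topology. For $2<p<\infty$, the operators in $S_p$ having an absolutely bounded matrix in some Riesz basis form a meagre subset of $S_p$.
\end{theorem}

We turn to positive results. The next theorem describes absolute boundedness without reference to bases. For compact operators it also shows that all obstructions come from finite matrices.

\begin{theorem}\label{criterion}
For $T\in B(H)$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ is absolutely bounded;
\item[(ii)] $T$ is unitarily equivalent to a regular operator on some $L^2(\mu)$.
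\end{itemize}
If $T$ is compact, then they are also equivalent to each of the following.
\begin{itemize}
\item[(iii)] There are matrices $M_k\in\MM_{n_k}$ and isometries $V_k:\CC^{n_k}\to H$ such that $\sup_k\|M_k\|_r<\infty$ and $\|T-V_kM_kV_k^*\|\to0$;
\item[(iv)] $T$ is unitarily equivalent to an integral operator on $L^2(0,\infty)$ such that the absolute value of its kernel also defines a bounded operator.
\end{itemize}
\end{theorem}

The operator in (ii) need not have a kernel. Thus all Markov operators and all bounded weighted composition operators on $L^2$ are absolutely bounded. In the other direction, the operator from Corollary \ref{ideal} is not similar to a regular operator on any $L^2$-space. In particular, it is not similar to an integral operator with an absolutely bounded kernel.

Finally, the approximate version of Halmos' problem has a positive answer for all operators.

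\begin{theorem}\label{approx}
Let $\cA\subset B(H)$ be a separable $C^*$-algebra. There is an orthonormal basis of $H$ in which the matrix of every $T\in\cA$ is a norm limit of absolutely bounded matrices. In particular, the absolutely bounded operators are dense in $B(H)$.
\end{theorem}

This contrasts with the results of \cite{AV} and \cite{FoWu} recalled above. Compared with \cite{Nishikawa}, the approximating class is larger, but quasidiagonality is not assumed and the embedding is implemented by a unitary operator.

\subsection{Strategy}

The difficulty in Theorem \ref{finite} is that a basis of $\CC^N\oplus\ell^2$ need not respect the decomposition, so there are infinitely many parameters to optimize. This freedom is real: we will see in Section \ref{final} that \emph{every} operator is a direct summand of an absolutely bounded one.

We therefore count matrices rather than bases. Suppose that a contraction $F$ on $\ell^2$ lives on a $d$-dimensional subspace and that $\|F\|_r$ is much smaller than $\sqrt d$. Sampling $O(d)$ coordinates at random, we get a finite matrix which is almost unitarily equivalent to $F$, and whose entries have a small sum of absolute values. After rounding, at most $e^{\gamma d^2}$ such matrices remain, with $\gamma$ as small as we like. We then exhibit a family of contractions which is too large to be covered by so few approximate similarity classes. The sampling is a form of Maurey's empirical method \cite{Maurey}. Volume arguments for matrices of large order go back to von Neumann \cite{vN}, see also \cite{HSz}.

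The positive results use block three-diagonal forms, as in \cite{Weiss}. The blocks are adapted to singular vectors in Theorem \ref{main} and to a martingale in Theorem \ref{criterion}. For Theorem \ref{approx} we approximate $T\oplus0$ by regular operators on a Gaussian space, and then absorb the zero summand.

\section{Finite matrices with large regular norms: proofs}

Denote by $\cF_d$ the set of all operators $F=VAV^*$, where $V:\CC^d\to\ell^2$ is an isometry and $A\in\MM_d$ is a contraction. It contains all contractions on $\ell^2$ of rank at most $d/2$. Given such a representation of $F$, put $v_x=V^*e_x$. Then
\begin{equation}\label{frame}
\langle Fe_y,e_x\rangle=\langle Av_y,v_x\rangle,\qquad \sum_x v_xv_x^*=I,\qquad\sum_x\|v_x\|^2=d.
\end{equation}
The first lemma is the key step.

\begin{lemma}\label{count}
For all $\de,\gamma>0$ there is $\al>0$ with the following property. For every sufficiently large $d$ there is a set $\cN\subset B(\ell^2)$ with $\card\cN\le e^{\gamma d^2}$ such that each $F\in\cF_d$ with $\|F\|_r\le\al\sqrt d$ satisfies
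$$
\|UFU^*-B\|_2\le\de\sqrt d
$$
for some unitary $U\in B(\ell^2)$ and some $B\in\cN$.
\end{lemma}

\begin{proof}
Choose $q\in\NN$ with $3\sqrt{3/q}\le\de/2$, and then $\al\in(0,1)$ so small that
\begin{equation}\label{alpha}
3\sqrt{q\al}\le\frac\de2\qquad\text{and}\qquad 9q\al\log\frac1\al+2q^2\log\frac{1+\al}{1-\al}\le\gamma.
\end{equation}
Let $d\ge(q\al)^{-2}$ and $p=qd$. We regard $p\times p$ matrices as operators on $\ell^2$ by adding zero entries. Let $\cN$ consist of the $B\in\MM_p$ for which the real and imaginary parts of the entries of $\sqrt d\,B$ form a vector $z\in\mathbb Z^{2p^2}$ with $\sum_k|z_k|\le L:=9q\al d^2$. By \eqref{alpha},
$$
\card\cN\le\al^{-L}\sum_{z\in\mathbb Z^{2p^2}}\al^{\sum_k|z_k|}=\al^{-L}\Bigl(\frac{1+\al}{1-\al}\Bigr)^{2p^2}\le e^{\gamma d^2}.
$$

Let $F=VAV^*\in\cF_d$ with $\|F\|_r\le\al\sqrt d$. Let $\theta_1,\dots,\theta_p$ be independent random unit vectors in $\CC^d$, each obtained by choosing $x$ with probability $\|v_x\|^2/d$ and taking $v_x/\|v_x\|$. By \eqref{frame}, $\EE\,\theta_i\theta_i^*=I/d$, and for $i\ne j$,
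\begin{equation}\label{mean}
\EE|\langle A\theta_j,\theta_i\rangle|=\frac1{d^2}\sum_{x,y}|\langle Fe_y,e_x\rangle|\,\|v_x\|\,\|v_y\|\le\frac{\|F\|_r}{d}\le\frac\al{\sqrt d}.
\end{equation}
Define $X:\CC^d\to\CC^p$ by $X\xi=q^{-1/2}(\langle\xi,\theta_i\rangle)_{i=1}^p$. Then $X^*X-I=q^{-1}\sum_i(\theta_i\theta_i^*-I/d)$ is a sum of independent centred terms, so
$$
\EE\|X^*X-I\|_2^2=\frac p{q^2}\Bigl(1-\frac1d\Bigr)\le\frac dq.
$$
The matrix $XAX^*$ has entries $b_{ij}=q^{-1}\langle A\theta_j,\theta_i\rangle$. Estimating the diagonal entries by $q^{-1}$ and the others by \eqref{mean}, we get
$$
\EE\sum_{i,j}|b_{ij}|\le d+q\al d^{3/2}\le2q\al d^{3/2}.
$$
By Markov's inequality, we can fix $\theta_1,\dots,\theta_p$ such that
\begin{equation}\label{sample}
\|X^*X-I\|_2^2\le\frac{3d}q\qquad\text{and}\qquad\sum_{i,j}|b_{ij}|\le6q\al d^{3/2}.
\end{equation}

Write $X=W(I+Y)$, where $I+Y=(X^*X)^{1/2}$ and $W:\CC^d\to\CC^p$ is an isometry. For $t\ge0$ both $|t-1|$ and $(t-1)^2$ are at most $|t^2-1|$. Hence $\|Y\|_2$ and $\|Y^2\|_2$ are at most $\|X^*X-I\|_2$. H\"older's inequality for Schatten norms gives $\|YAY\|_2\le\|Y\|_{S_4}^2=\|Y^2\|_2$. Therefore
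\begin{equation}\label{polar}
\|XAX^*-WAW^*\|_2=\|YA+AY+YAY\|_2\le3\sqrt{3d/q}\le\frac\de2\sqrt d.
\end{equation}

Let $B$ be obtained from $XAX^*$ by rounding the real and imaginary parts of all entries towards zero to integer multiples of $d^{-1/2}$. By \eqref{sample}, the absolute values of these parts have sum at most $9q\al d^{3/2}$, so $B\in\cN$. The error in rounding a real number $b$ is at most $\min\{|b|,d^{-1/2}\}$, so its square is at most $|b|d^{-1/2}$. Thus
$$
\|XAX^*-B\|_2\le\sqrt{9q\al d}\le\frac\de2\sqrt d.
$$
Together with \eqref{polar} this proves the lemma, since $F$ and $WAW^*$, as operators on $\ell^2$, are both unitarily equivalent to $A\oplus0$.
\end{proof}

A similarity of $\CC^d$ has as many parameters as a $d\times d$ matrix. To have enough similarity classes, we use operators whose approximate intertwiners are forced to be almost block diagonal. The idea is akin to the algebraic fact that conjugacy of matrices over $\mathbb Z/p^2\mathbb Z$ encodes simultaneous conjugacy of pairs of matrices, see \cite{Nagornyi}.

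Let $m\in\NN$, $n=3m$ and $0<\eta\le1/6$. On the spaces $H_1=\CC^n$ and $H_2=\CC^n\oplus\ell^2$ consider the operators
$$
D_1=I_m\oplus2I_m\oplus3I_m,\qquad D_2=4I_m\oplus5I_m\oplus6I_m\oplus0.
$$
Put $\cZ=\{Z\in\MM_n:\|Z\|\le3\}$. We view $Z\in\cZ$ as an operator from $H_2$ to $H_1$ vanishing on $\ell^2$, and define
$$
A_Z=\begin{pmatrix}\eta D_1&Z\\0&\eta D_2\end{pmatrix}\in B(H_1\oplus H_2).
$$
Then $\|A_Z\|\le4$, and $A_Z$ is the direct sum of a $2n\times2n$ matrix and the zero operator on $\ell^2$. For $\la\ge1$ let $\cD_\la\subset\MM_n$ be the set of block diagonal matrices with three $m\times m$ blocks and of norm at most $\la$.

\begin{lemma}\label{rigid}
Let $Z,Z'\in\cZ$, and let $S\in B(H_1\oplus H_2)$ be invertible with $\|S\|\le\la$, $\|S^{-1}\|\le\la$ and
$$
\|SA_ZS^{-1}-A_{Z'}\|_2\le\eta^3\sqrt n.
$$
Then $\|Z'-uZv\|_2\le31\la^2\eta\sqrt n$ for some $u,v\in\cD_\la$.
\end{lemma}

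\begin{proof}
For $X\in B(H_k)$, $k=1,2$, let $\widehat X=\sum PXP$, where $P$ runs over the projections onto the eigenspaces of $D_k$. Clearly $\|\widehat X\|\le\|X\|$. The seven eigenvalues of $D_1$ and $D_2$ are distinct integers. So comparing blocks gives
\begin{equation}\label{gap}
\|X-\widehat X\|_2\le\|XD_k-D_kX\|_2,\qquad\|Y\|_2\le\|YD_1-D_2Y\|_2
\end{equation}
for all $X\in B(H_k)$ and $Y:H_1\to H_2$.

The operator $\Delta=SA_Z-A_{Z'}S$ satisfies $\|\Delta\|_2\le\la\eta^3\sqrt n$, and three of its blocks are
\begin{align*}
\Delta_{21}&=\eta(S_{21}D_1-D_2S_{21}),\\
\Delta_{11}&=\eta(S_{11}D_1-D_1S_{11})-Z'S_{21},\\
\Delta_{22}&=\eta(S_{22}D_2-D_2S_{22})+S_{21}Z.
\end{align*}
By \eqref{gap}, we get first $\|S_{21}\|_2\le\la\eta^2\sqrt n$, and then
\begin{equation}\label{pinch}
\|S_{kk}-\widehat S_{kk}\|_2\le4\la\eta\sqrt n,\qquad k=1,2.
\end{equation}
The operator $R=S^{-1}$ satisfies $\|RA_{Z'}-A_ZR\|_2\le\la\eta^3\sqrt n$, so \eqref{pinch} holds for $R$ as well.

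Let $D=D_1\oplus D_2$, so that $\|D\|_2=\sqrt{91m}\le6\sqrt n$. The $(1,2)$ block of $S(A_Z-\eta D)R$ is $S_{11}ZR_{22}$. Hence
$$
\|Z'-S_{11}ZR_{22}\|_2\le\eta^3\sqrt n+6\la^2\eta\sqrt n\le7\la^2\eta\sqrt n.
$$
By \eqref{pinch}, replacing $S_{11}$ and $R_{22}$ by $\widehat S_{11}$ and $\widehat R_{22}$ adds at most $24\la^2\eta\sqrt n$. It remains to take $u=\widehat S_{11}$ and $v=\widehat R_{22}|_{\CC^n}$.
\end{proof}

The last lemma makes lower bounds stable, uniformly over all bases. Its proof follows the localization technique of \cite{PR}.

\begin{lemma}\label{stable}
For every $d$ there is $C_d\ge1$ such that
$$
\|F\|_r\le\|R\|_r+C_d\|F-R\|+1
$$
for all $F\in\cF_d$ and $R\in B(\ell^2)$.
\end{lemma}

\begin{proof}
Let $\tau=1/(2\sqrt d)$, and fix a $\tau$-net $w_1,\dots,w_p$ in the unit sphere of $\CC^d$. Given $F=VAV^*$, split $\NN$ into sets $\Lambda_1,\dots,\Lambda_p$ such that
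$$
\bigl\|v_x-\|v_x\|w_i\bigr\|\le\tau\|v_x\|,\qquad x\in\Lambda_i.
$$
Let $Q$ be the orthogonal projection onto the span of the vectors $f_i=\sum_{x\in\Lambda_i}\|v_x\|e_x$. These vectors are non-negative and disjointly supported. So $Q$ is positivity preserving, $\|Q\|_r\le1$, and the rank of $Q$ is at most $p$.

The operator $V'\xi=\sum_i\langle\xi,w_i\rangle f_i$ satisfies $QV'=V'$ and $\|V-V'\|_2^2\le\tau^2d=1/4$. Hence $\|(I-Q)V\|_2\le1/2$ and $\|F-QFQ\|_2\le1$. By \eqref{reg},
$$
\|F\|_r\le\|QRQ\|_r+\|Q(F-R)Q\|_2+1\le\|R\|_r+\sqrt p\,\|F-R\|+1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $\la=\kappa^2$, and fix $\eta\in(0,1/6]$ so small that
\begin{equation}\label{eta}
e^2(37\la^2\eta)^2(3/\eta)^{4/3}\le\frac12.
\end{equation}
Let $\al$ be given by Lemma \ref{count} for $\de=\eta^3/(16\la^2)$ and $\gamma=1/16$. We claim that for every sufficiently large $n=3m$ there is $Z\in\cZ$ with
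\begin{equation}\label{claim}
\beta_\kappa(A_Z)\ge8\la\al\sqrt n.
\end{equation}

Suppose that this fails for some large $n$, and let $d=4n$. For each $Z\in\cZ$ there is then an invertible $S_Z:H_1\oplus H_2\to\ell^2$ with $\|S_Z\|\le\kappa$, $\|S_Z^{-1}\|\le\kappa$ such that the operator
$$
F_Z=(4\la)^{-1}S_ZA_ZS_Z^{-1}
$$
satisfies $\|F_Z\|_r\le\al\sqrt d$. It is a contraction of rank at most $2n$, so it belongs to $\cF_d$. Let $\cN$ be as in Lemma \ref{count}, so that $\card\cN\le e^{n^2}$. After multiplying $S_Z$ on the left by a unitary, we have $\|F_Z-B_Z\|_2\le2\de\sqrt n$ for some $B_Z\in\cN$. If $B_Z=B_{Z'}$, then $S=S_{Z'}^{-1}S_Z$ satisfies
$$
\|SA_ZS^{-1}-A_{Z'}\|_2\le\la\cdot4\la\cdot4\de\sqrt n=\eta^3\sqrt n.
$$
By Lemma \ref{rigid}, $\|Z'-uZv\|_2\le31\la^2\eta\sqrt n$ for some $u,v\in\cD_\la$.

The set $\cD_\la$ is a ball in a normed space of real dimension $2n^2/3$. So it contains a $\la\eta$-net for the operator norm with at most $(3/\eta)^{2n^2/3}$ points. Moving $u$ and $v$ to this net changes $uZv$ by at most $6\la^2\eta\sqrt n$ in the norm $\|\cdot\|_2$. Fixing one $Z$ for each value of $B_Z$, we conclude that $\cZ$ is covered by at most
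$$
e^{n^2}(3/\eta)^{4n^2/3}
$$
Hilbert--Schmidt balls of radius $37\la^2\eta\sqrt n$.

Consider the Gaussian probability measure on $\MM_n=\CC^{n^2}$ with density $(n/\pi)^{n^2}e^{-n\|Z\|_2^2}$. A Hilbert--Schmidt ball of radius $\rho\sqrt n$ has volume $(\pi\rho^2n)^{n^2}/(n^2)!$, and hence Gaussian measure at most $(e\rho^2)^{n^2}$. By \eqref{eta}, the measure of $\cZ$ is at most $2^{-n^2}$. However, the operator norm of such a Gaussian matrix tends to $2$ in probability as $n\to\infty$, see \cite[Section 7]{HT}. So the measure of $\cZ$ tends to $1$. This contradiction proves \eqref{claim}.

Now let $N$ be large, let $m=\lfloor N/6\rfloor$, and take $Z$ as in \eqref{claim}. Then $A_Z/4$ is unitarily equivalent to $A\oplus0$ for a contraction $A\in\MM_N$, and
$$
\beta_\kappa(A\oplus0)\ge2\al\sqrt{3m}\ge\al\sqrt N.
$$
Put $\e=1/C_{2N}$, and let $\|T-A\oplus0\|\le\e$. For any $S$ admissible in the definition of $\beta_\kappa$, apply Lemma \ref{stable} to $F=\la^{-1}S(A\oplus0)S^{-1}\in\cF_{2N}$ and $R=\la^{-1}STS^{-1}$. This gives
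$$
\|STS^{-1}\|_r\ge\al\sqrt N-2\la.
$$
So the theorem holds with $c_\kappa=\al/2$.
\end{proof}

\section{The threshold and typical operators: proofs}

We now place the matrices from Theorem \ref{finite} at widely separated scales. Seen from a given summand, the earlier ones will be negligible in the Hilbert--Schmidt norm and the later ones in the operator norm.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that $\sup_n\sqrt n\,s_n=\infty$. Then
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\sqrt N\,s_{k+N}=\infty\qquad\text{for every }k\ge0.
\end{equation}
We choose inductively integers $N_j$, contractions $A_j\in\MM_{N_j}$ and numbers $t_j,\e_j>0$. Once this is done for all indices less than $j$, put
$$
h_j=\sum_{i<j}t_i\sqrt{N_i},\qquad L_j=\frac{j+j^2h_j}{c_j},
$$
where $c_j$ is the constant from Theorem \ref{finite} for $\kappa=j$. By \eqref{limsup}, we can choose $N_j$ so that Theorem \ref{finite} applies with $\kappa=j$ and $N=N_j$, and so that $t_j:=L_j/\sqrt{N_j}$ satisfies
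$$
t_j\le s_{N_1+\dots+N_j}\qquad\text{and, if }j\ge2,\qquad t_j\le\e_{j-1}t_{j-1}.
$$
Let $A_j$ and $\e_j\le1/2$ be given by Theorem \ref{finite}.

The operator $T=\bigoplus_{j\ge1}t_jA_j$ is compact, since $t_j$ decreases to zero. Let $K_j$ be the sum of its first $j-1$ summands, extended by zero. If $N_1+\dots+N_{j-1}<n\le N_1+\dots+N_j$, then the rank of $K_j$ is less than $n$, and so
$$
s_n(T)\le\|T-K_j\|\le t_j\le s_n.
$$
Moreover, $\|K_j\|_2\le h_j$, and the distance from $t_j^{-1}(T-K_j)$ to $0\oplus A_j\oplus0$ is at most $t_{j+1}/t_j\le\e_j$. By Theorem \ref{finite} and \eqref{hs},
$$
\beta_j(T)\ge\beta_j(T-K_j)-j^2h_j\ge c_jt_j\sqrt{N_j}-j^2h_j=j.
$$
Since $\beta_\kappa(T)\ge\beta_j(T)$ for $j\ge\kappa$, we get $\beta_\kappa(T)=\infty$ for all $\kappa$. So (iii) fails.

(i)$\Rightarrow$(ii). Let $s_n(T)\le Cn^{-1/2}$ for all $n$. By the Schmidt decomposition, there is an orthonormal sequence $(f_k)$ such that $\|T\xi\|\le s_{k+1}(T)\|\xi\|$ whenever $\xi\perp f_1,\dots,f_k$. Fix a dense sequence $(y_j)_{j\ge0}$ in $H$, and define subspaces
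$$
M_0=\bigvee\{y_0,f_1\},\quad M_{j+1}=M_j+TM_j+T^*M_j+\bigvee\{y_{j+1},f_1,\dots,f_{4^{j+1}}\}.
$$
By induction, $\dim M_j\le5\cdot4^j$. Put $H_0=M_0$ and $H_j=M_j\ominus M_{j-1}$ for $j\ge1$. Then $H=\bigoplus_jH_j$, and $T$ is block three-diagonal with respect to this decomposition. For $j\ge1$ the space $H_j$ is orthogonal to $f_1,\dots,f_{4^{j-1}}$. So $\|T|_{H_j}\|\le2^{1-j}C$ for all $j\ge0$, and
$$
\|T|_{H_j}\|_2\le\sqrt{5\cdot4^j}\cdot2^{1-j}C\le5C.
$$
With any choice of orthonormal bases in the spaces $H_j$, all blocks of $T$ therefore have regular norm at most $5C$. Hence $\beta(T)\le15C$.
\end{proof}

To pass to non-compact operators, we hide a bad finite matrix in a small perturbation of a given operator, in such a way that a fixed polynomial recovers it.

\begin{proof}[Proof of Theorem \ref{meagre}]
For the first statement it suffices to show that $\{R:\beta(R)<C\}$ is nowhere dense for every $C>0$. Let $T\in B(H)$ and $t>0$, and write $T=X+iY$ with $X,Y$ selfadjoint.

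Choose a selfadjoint $X_0$ with finite spectrum and $\|X-X_0\|\le t$. It has an eigenvalue $x$ of infinite multiplicity. Apply the spectral theorem to the compression of $Y$ to the corresponding eigenspace. We obtain an infinite-dimensional subspace $E$ of this eigenspace and $y\in\mathbb R$ such that $\|P(Y-y)P\|\le t$, where $P$ is the projection onto $E$. Split $E$ into an orthogonal sum of three copies of $\ell^2$, with projections $P_1,P_2,P_3$. Pick distinct $x_1,x_2,x_3\in(x,x+t)\setminus\sigma(X_0)$, and let
$$
X_1=X_0+\sum_{k=1}^3(x_k-x)P_k.
$$
Then $P_k=p_k(X_1)$ for some polynomials $p_k$. For a contraction $B\in B(\ell^2)$ put
$$
Y_B=Y-P(Y-y)P+t\begin{pmatrix}0&B&I\\B^*&0&I\\I&I&0\end{pmatrix},\qquad T_B=X_1+iY_B,
$$
where the block matrix acts on $E$ and is extended by zero. Then $\|T-T_B\|\le5t$.

Consider the following polynomial in $R$ and $R^*$, which does not depend on $B$:
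$$
q(R)=t^{-3}p_1(\Re R)(\Im R)\,p_2(\Re R)(\Im R)\,p_3(\Re R)(\Im R)\,p_1(\Re R).
$$
We have
$$
q(T_B)=t^{-3}P_1Y_BP_2Y_BP_3Y_BP_1=B\oplus0.
$$
By \eqref{reg}, there is $C'<\infty$ such that $\beta(R)<C$ implies $\beta(q(R))\le C'$. Take $N$, $A$ and $\e$ as in Theorem \ref{finite} with $\kappa=1$ and $c_1\sqrt N>C'$, and let $B=A\oplus0$. For all $R$ in a neighbourhood of $T_B$ we have $\|q(R)-B\oplus0\|\le\e$. For such $R$ it follows that $\beta(q(R))>C'$, and so $\beta(R)\ge C$. As $T$ and $t$ were arbitrary, the first statement follows.

For the second one, it suffices to show that $\{R\in S_p:\beta_k(R)<k\}$ is nowhere dense in $S_p$ for every $k\in\NN$. Let $F$ have finite rank, and put $L=(k+k^2\|F\|_2)/c_k$. Take $N$, $A$ and $\e$ as in Theorem \ref{finite} with $\kappa=k$, identify $H$ with $\CC^N\oplus\ell^2$, and let $t=L/\sqrt N$. By \eqref{hs}, every $R$ with $\|R-F-t(A\oplus0)\|\le t\e$ satisfies
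$$
\beta_k(R)\ge c_kL-k^2\|F\|_2=k.
$$
Since $\|tA\|_{S_p}\le LN^{1/p-1/2}\to0$ as $N\to\infty$, and finite rank operators are dense in $S_p$, we are done.
\end{proof}

\section{Matrices of regular operators: proofs}

The main point of Theorem \ref{criterion} is that a basis of Haar type converts regular operators into absolutely bounded matrices. We will need this for countably many operators at once.

\begin{lemma}\label{haar}
Let $(T_k)_{k=1}^\infty$ be regular operators on an infinite-dimensional space $L^2(\mu)$. Then $L^2(\mu)$ has an orthonormal basis in which every $T_k$ has an absolutely bounded matrix.
\end{lemma}

\begin{proof}
Multiplication by a suitable strictly positive function reduces the lemma to the case of a probability measure. By separability, there are successively finer finite partitions $\cP_0,\cP_1,\dots$ into sets of positive measure, with $\cP_0$ trivial, such that the projections $E_j$ onto the $\cP_j$-measurable functions converge strongly to $I$. Each $E_j$ has finite rank. So, passing to a subsequence, we may assume that
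\begin{equation}\label{tail}
\|(I-E_{j+1})T_kE_j\|_2+\|E_jT_k(I-E_{j+1})\|_2\le2^{-j},\qquad k\le j.
\end{equation}
Let $H_0$ be the range of $E_0$, and let $H_j$ be the range of $E_j-E_{j-1}$ for $j\ge1$. We claim that for each $j$ there is an isometry $J_j:\CC^{\dim H_j}\to L^2(\mu)$ with range $H_j$ and $\|J_j\|_r\le3$.

For $j=0$ this is clear. Let $j\ge1$, and let $\omega\in\cP_{j-1}$ split into $p\ge2$ sets from $\cP_j$. Their normalized indicators define a positivity preserving isometry $\iota:\CC^p\to L^2(\omega)$. The normalized indicator of $\omega$ equals $\iota a$ for a real unit vector $a$. Choose a reflection $I-2ww^*$, $\|w\|=1$, mapping $e_1$ to $a$. Its regular norm is at most $3$. So the restriction of $\iota(I-2ww^*)$ to the span of $e_2,\dots,e_p$ has regular norm at most $3$. This restriction is an isometry onto the $\cP_j$-measurable functions on $\omega$ with mean zero. The direct sum of these isometries over $\omega$ is the required $J_j$.

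The images of the standard bases under the maps $J_j$ form an orthonormal basis of $L^2(\mu)$. In this basis the matrix of $T_k$ consists of the blocks $J_i^*T_kJ_j$, each of regular norm at most $9\|T_k\|_r$. So the blocks with $|i-j|\le1$ form an absolutely bounded matrix. By \eqref{tail}, and since $H_0,\dots,H_{k-1}$ are finite-dimensional, the remaining blocks form a Hilbert--Schmidt matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii) are obvious, and (ii)$\Rightarrow$(i) follows from Lemma \ref{haar}. From now on $T$ is compact. Then (i)$\Rightarrow$(iii) follows by taking finite sections of an absolutely bounded matrix of $T$.

Choose an orthonormal sequence $(f_k)$ with $\|Tf_k\|+\|T^*f_k\|\le2^{-k}$. Let $P$ be the projection onto its span, and put $T_0=(I-P)T(I-P)$. Then $T-T_0$ is Hilbert--Schmidt, and $T_0$ is unitarily equivalent to the operator $T_0\oplus0$ on $H\oplus\ell^2$. By \eqref{hs}, if one of the operators $T$, $T_0$, $T\oplus0$ is absolutely bounded, then so are the other two.

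(i)$\Rightarrow$(iv). Let $(a_{jn})$ be an absolutely bounded matrix of $T_0$. The kernel equal to $a_{jn}$ on $(j-1,j)\times(n-1,n)$ has the property required in (iv). It defines an operator unitarily equivalent to $T_0\oplus0$, hence to $T_0$. It remains to add a square integrable kernel representing $T-T_0$.

(iii)$\Rightarrow$(i). Extending the columns of $V_k$ to orthonormal bases, we get unitaries $U_k:H\to\ell^2$ such that $\|U_kTU_k^*-R_k\|\to0$, where $R_k=M_k\oplus0$. Let $\mathcal L$ be the ultrapower of $\ell^2$ along a free ultrafilter $\mathcal U$ on $\NN$. It is a Hilbert space, and its real part is a Banach lattice under the termwise operations. Each $R_k$ has the form $\sum_{l=0}^3i^lR_{k,l}$, where $R_{k,l}$ has non-negative entries and norm at most $\|M_k\|_r$. So $R=(R_k)_{\mathcal U}$ is a linear combination of four positivity preserving operators on $\mathcal L$.

The formula $V\xi=(U_k\xi)_{\mathcal U}$ defines an isometry $V:H\to\mathcal L$. For $\zeta=(\zeta_k)_{\mathcal U}$, the vector $V^*\zeta$ is the weak limit of $U_k^*\zeta_k$ along $\mathcal U$. As $T$ is compact, $TU_k^*\zeta_k\to TV^*\zeta$ in norm along $\mathcal U$. Hence $R=VTV^*$.

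Let $L$ be the complexification of the closed sublattice generated by the real and imaginary parts of the vectors in $VH$. It is separable, and its disjoint elements are orthogonal. By the Bohnenblust--Kakutani theorem \cite[Theorem 1.b.2]{LT}, such a lattice is order isometric to some $L^2(\mu)$. The orthogonal projection $Q$ onto $L$ is positivity preserving. Indeed, if $f\ge0$ and $g=Qf$, then $g$ is real, $g^+\in L$ and $|f-g^+|\le|f-g|$, whence $g=g^+$. Thus $R|_L=QR|_L$ is regular. Adding the zero operator on $\ell^2$, we see that $T\oplus0$ satisfies (ii). So $T\oplus0$, and therefore $T$, is absolutely bounded.
\end{proof}

\section{Limits of absolutely bounded matrices: proofs}\label{limits}

Call an operator between $L^2$-spaces \emph{approximable} if it is a norm limit of regular operators. This class is norm closed and contains the compact operators. It is stable under linear combinations, products, adjoints, finite direct sums and the amplification $R\mapsto R^{(\infty)}=R\oplus R\oplus\cdots$.

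We use second quantization in the following form, see \cite[Chapters 2 and 4]{Janson}. Let $K\ne\{0\}$ be the complexification of a separable real Hilbert space $K_{\mathbb R}$. There is a probability measure $\mu$ and a unitary identification of $L^2(\mu)$ with the sum $\bigoplus_{k\ge0}K^{\odot k}$ of symmetric tensor powers such that, for every contraction $A$ on $K_{\mathbb R}$, the operator $\Gamma(A)=\bigoplus_{k\ge0}A^{\odot k}$ is positivity preserving. Recovering the first summand from $\Gamma(tA)$ is a classical device in the theory of $K$-convexity \cite[Chapter 2]{Pisier}. It also underlies the construction in \cite{Nishikawa}.

\begin{lemma}\label{gauss}
Let $K\ne\{0\}$ be a separable Hilbert space, and let $\cA\subset B(K)$ be norm separable. Then there is an isometry $G:K\to\ell^2$ such that $GTG^*$ is approximable for every $T\in\cA$.
\end{lemma}

\begin{proof}
Fix a real form $K_{\mathbb R}$ of $K$, and let $J:K\to L^2(\mu)$ be the embedding of $K$ as $K^{\odot1}$. For a contraction $A$ on $K_{\mathbb R}$ and $0<t<1$, the operator
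\begin{equation}\label{phi}
\Phi_t(A)=\frac{\Gamma(tA)-\Gamma(-tA)}{2t}
\end{equation}
is regular. It acts on $K^{\odot k}$ as $t^{k-1}A^{\odot k}$ for odd $k$ and as zero for even $k$. So $\|\Phi_t(A)-JAJ^*\|\le t^2$. Every $T\in B(K)$ is a linear combination of two real contractions, and hence $JTJ^*$ is approximable.

For each $T$ in a countable dense subset of $\cA$, choose a sequence of regular operators converging to $JTJ^*$. By Lemma \ref{haar}, a single unitary $U:L^2(\mu)\to\ell^2$ carries all these operators to regular operators on $\ell^2$. Put $G=UJ$.
\end{proof}

To replace the isometry $G$ by a unitary, we apply Pe\l czy\'nski's decomposition method \cite{Pel}. Let $P$ and $Q$ be approximable projections on $\ell^2$-spaces over finite or countable sets. Write $P\sim Q$ if $V^*V=P$ and $VV^*=Q$ for some approximable $V$. This is an equivalence relation, compatible with finite direct sums, amplification and relabelling of the index sets. If $PQ=0$, then $P+Q\sim P\oplus Q$, as the column with entries $P$ and $Q$ shows. Let $I$ denote the identity on $\ell^2$. For every approximable projection $Q$ on $\ell^2$ we then have
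\begin{equation}\label{absorb}
I\sim I^{(\infty)}\sim Q^{(\infty)}\oplus(I-Q)^{(\infty)}\sim Q\oplus Q^{(\infty)}\oplus(I-Q)^{(\infty)}\sim Q\oplus I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{approx}]
We may assume that $\cA$ contains the identity of $H$. Its image in the Calkin algebra is then a non-zero separable unital $C^*$-algebra. So $\cA$ has a unital representation $\rho$ on a separable space $K\ne\{0\}$ which annihilates the compact operators in $\cA$. The same is true of $\rho^{(\infty)}$. For such a representation, Voiculescu's theorem \cite{Vo76} provides a unitary $U:H\to H\oplus K^{(\infty)}$ such that
\begin{equation}\label{voic}
UTU^*-T\oplus\rho(T)^{(\infty)}\quad\text{is compact for every }T\in\cA.
\end{equation}

Let $G_0:H\to\ell^2$ and $G_1:K\to\ell^2$ be given by Lemma \ref{gauss} for $\cA$ and $\rho(\cA)$, and put $G=G_0\oplus G_1^{(\infty)}$. Then $G(T\oplus\rho(T)^{(\infty)})G^*$ is approximable for all $T\in\cA$. By \eqref{voic}, so is $GUTU^*G^*$.

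The projections $P_k=G_kG_k^*$, $k=0,1$, are approximable. Let $e\le P_1$ be a projection of rank one. Rank one operators are regular, so $e$ is equivalent to the identity on $\CC$, and $e^{(\infty)}\sim I$. By \eqref{absorb},
$$
GG^*=P_0\oplus P_1^{(\infty)}\sim\bigl(P_0\oplus(P_1-e)^{(\infty)}\bigr)\oplus I\sim I.
$$
Take an approximable $V$ with $V^*V=GG^*$ and $VV^*=I$. Then $W=VGU$ is a unitary operator from $H$ onto $\ell^2$, and
$$
WTW^*=V(GUTU^*G^*)V^*
$$
is approximable for every $T\in\cA$. So $(W^*e_n)_{n=1}^\infty$ is the required basis.
\end{proof}

\section{Final remarks}\label{final}

Absolute boundedness does not pass to direct summands. Indeed, write a contraction as $T=A_1+iA_2$ with real contractions $A_1,A_2$. The operator $\Phi_{1/2}(A_1)+i\Phi_{1/2}(A_2)$ given by \eqref{phi} is regular, hence absolutely bounded by Theorem \ref{criterion}, and it has $T$ as a direct summand. Thus every operator is a direct summand of an absolutely bounded one. This explains why the summands in the proof of Theorem \ref{main} were placed at different scales.

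The conditions in Theorem \ref{criterion} are structural, and we do not have a test for absolute boundedness in terms of spectra or numerical ranges. Our results restrict the possible form of such a test. By Theorem \ref{approx}, a necessary condition which is stable under norm limits holds for all operators. By Theorem \ref{meagre}, a sufficient condition which is stable under small perturbations holds for none. Nor can singular values decide the matter for an individual compact operator outside $S_{2,\infty}$, since $(T^*T)^{1/2}$ is always diagonal in some basis.

One natural question is left open. We do not know whether every operator is a \emph{compact} perturbation of an absolutely bounded operator. A first step would be to decide whether $\beta(A^{(\infty)})$ stays bounded as $A$ ranges over all finite contraction matrices. The counting in Lemma \ref{count} gives no information when the multiplicity is infinite.

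\end{document}
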